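# Polyomino Tiling Without Holes: A Linear-Time Framework, Applied to L Trominoes and $k$-ominoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which hard tiling problems stay hard when the region has no holes? Tiling with L trominoes has been known to be NP-complete since 2001, and reductions from Planar Graph Orientation give short proofs of this and related results. These reductions produce regions with many holes. We prove that the holes are necessary, unless P = NP: a simply connected region can be tested for an L-tromino tiling in linear time. More generally, a maximum packing of a region with $n$ cells and $h$ holes can be found in $2^{O(\sqrt{h+1})}n$ time, and this dependence on $h$ is optimal under the Exponential Time Hypothesis. The same running time holds for the set of all $k$-ominoes, for every fixed $k\ge3$. Both algorithms come from one structure theorem, which says that each deep interior part of the region imposes only a condition on area modulo the tile size.

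## 1 Introduction

The standard way to prove a tiling problem NP-hard is to draw a planar graph using narrow corridors as wires. Beauquier, Nivat, Rémila, and Robson [BNRR95] did this for bars, Moore and Robson [MR01] for the L tromino, and Horiyama et al. [HIN+17] for every rotation-closed set of trominoes. The MIT Hardness Group [MIT26] recently organized such proofs around Graph Orientation and extended them to tetrominoes. In these constructions, the bounded faces of the graph become holes of the region.

Without holes, the complexity can change. Height functions [CL90, Thu90] give polynomial-time algorithms for two bars [KK92], two rectangles [Rém05], and ribbon tiles [She02]. On the other hand, Pak and Yang [PY13] constructed fixed tile sets that remain NP-complete on simply connected regions; see also [YZ24]. Abrahamsen and Stade [AS24] proved that even packing $2\times2$ squares remains NP-hard there.

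The smallest non-rectangular polyomino is covered by neither line of work. For the L tromino, criteria are known for special shapes, such as deficient boards [Gol54, CJ86] and Aztec rectangles [AGM+20]. We know of no earlier algorithm or hardness proof for general simply connected regions. (A passing remark in [KT15] describes this case as NP-complete, but the hardness proofs known to us all use holes.)

We answer two questions:

1. Can we decide in polynomial time whether L trominoes tile a simply connected region? We give a linear-time algorithm, which also solves maximum packing.
2. How many holes does hardness require? The problem is polynomial with $O(\log^2 n)$ holes, and we determine the optimal exponent as a function of the number of holes.

### 1.1 Problem

A ***cell*** is a unit square of the integer grid, named by its lower-left corner. A ***vertex*** is a grid point. A ***region*** is a finite edge-connected set of cells, given as a list. Its ***holes*** are the bounded components of its complement, where cells that share a corner count as adjacent. A simply connected region has no holes.

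Let $\mathcal T$ be a set of polyominoes with $k$ cells each, closed under rotations and reflections. A ***packing*** of a set of cells is a family of disjoint translates of members of $\mathcal T$ inside it. A packing is a ***tiling*** if it covers every cell, and is ***near-perfect*** if it leaves fewer than $k$ cells uncovered. A near-perfect packing is always maximum.

We write $\mathcal L$ for the four L trominoes and $\mathcal P_k$ for the set of all $k$-ominoes. Constants may depend on the tile set, and we do not optimize them.

### 1.2 Results: Framework

We define a local property of tile sets called *flexibility*. For a flexible set, we can forget the geometry of the region beyond a constant distance from its boundary. It suffices to pack the part near the boundary and record how many cells remain in each deep interior component. Every such partial solution can be repaired and completed to achieve its area bound (Theorem 3.2). The part near the boundary has treewidth $O(\sqrt{h+1})$, which gives the algorithm (Theorem 3.1).

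Three earlier ideas are related. Aamand et al. [AAAR23] simplify domino packing by removing a large interior part of the polygon. Flexibility resembles the finite extension property of symbolic dynamics [BMP18]. The treewidth bound is the bidimensionality argument of [DFHT05]. Our main work is to prove flexibility, where the difficulty is to retile an arbitrary packing around a convex corner.

### 1.3 Results: Applications

**Theorem 1.1.** *Let $\mathcal T$ be $\mathcal L$, or $\mathcal P_k$ for a fixed $k\ge3$. Given a region with $n$ cells and $h$ holes, we can find a maximum packing in $2^{O(\sqrt{h+1})}n$ time. In particular, tiling and maximum packing take $O(n)$ time on simply connected regions.*

**Theorem 1.2.** *Under the Exponential Time Hypothesis, tiling with $\mathcal L$, or with $\mathcal P_3$, cannot be decided in $2^{o(\sqrt h)}n^{O(1)}$ time.*

Together with [KK92], Theorem 1.1 settles tiling of simply connected regions for every rotation-closed set of trominoes; see Table 1. In graph terms, the result for $\mathcal P_k$ partitions a solid grid graph into connected subgraphs with $k$ vertices, a problem that is NP-complete in general [DF85]. We do not settle the single T and L tetrominoes.

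| Tiles | Arbitrary regions | Simply connected regions |
|---|---|---|
| I tromino | NP-complete [BNRR95, HIN+17] | linear [KK92] |
| L tromino | NP-complete [MR01] | **linear** (Theorem 4.1) |
| both trominoes | NP-complete [HIN+17] | **linear** (Theorem 5.1) |
| all tetrominoes | NP-complete [MIT26] | **linear** (Theorem 5.1) |

*Table 1: Complexity of tiling. Bold entries are new and also hold for maximum packing.*

### 1.4 Outline

Section 2 states the results we use. Section 3 develops the framework. Sections 4 and 5 prove that $\mathcal L$ and $\mathcal P_k$ are flexible, which gives Theorem 1.1. Section 6 proves Theorem 1.2.

## 2 Treewidth Theorems

**Theorem 2.1** ([DFHT05]). *Suppose every vertex of a planar graph is within distance $\rho\ge1$ of a set of $p$ vertices. Then the graph has treewidth $O(\rho\sqrt p)$.*

**Theorem 2.2** ([BDD+16]). *Given an $n$-vertex graph of treewidth $t$, we can find a tree decomposition of width $O(t)$ in $2^{O(t)}n$ time.*

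## 3 Flexible Tiling Framework

Fix an integer $\lambda$ that is coprime to $k$, with $1\le\lambda<k$. A vertical ***lane*** is a strip of $\lambda$ consecutive columns. We write $[a,b)$ for its cells in rows $a\le y<b$. A ***brick*** consists of $k$ consecutive rows of a lane. A ***fringe*** of a lane starting at height $a$ is a set of additional cells whose union with $[a,a+j)$ is tileable for some $0\le j\le k$. Horizontal lanes are defined in the same way.

**Definition 3.1.** The set $\mathcal T$ ***has lanes*** of width $\lambda$ if the following hold.

1. A brick is tileable. Any $j<k$ consecutive rows of a lane have a near-perfect packing.
2. There is a constant $H_0$ with the following property. Let two adjacent lanes start at heights $a_1,a_2\le a$, and let $j$ be an integer. Then there are heights $b_i$ with $a_i\le b_i\le a+H_0$ and
$$b_1\equiv a_1+j,\qquad b_2\equiv a_2-j\pmod k,$$
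such that $[a_1,b_1)$ in the first lane and $[a_2,b_2)$ in the second together form a tileable set.
3. Suppose some disjoint tiles all cross a horizontal grid line, and the half-plane above the line is divided into lanes. Then the cells of these tiles below the line can be partitioned into fringes, one per lane. The fringe is empty if the columns of its lane miss all these tiles.

Set $H=2H_0$. Let $w$ be the least multiple of $\lambda$ with $w\ge H+k$. Let $r$ be the least multiple of $\lambda k$ with $r\ge w+2\lambda k$.

**Definition 3.2.** A vertex $o$ is ***clean*** in a packing if each of the four $r\times r$ squares with a corner at $o$ is a union of tiles.

The set $\mathcal T$ is ***flexible*** if it has lanes and there is a constant $K_0$ with the following property. For every finite packing of the plane and every vertex $o$, we can make $o$ clean without decreasing the number of tiles. In doing so, we remove and add only tiles contained in the $K_0\times K_0$ square centered at $o$.

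**Theorem 3.1.** *For a flexible tile set, a maximum packing of a region with $n$ cells and $h$ holes can be found in $2^{O(\sqrt{h+1})}n$ time.*

To state the structure behind this algorithm, fix a multiple $K$ of $2\lambda$ with $K\ge\max(K_0,4r)$. Divide the plane into $K\times K$ ***blocks***. Given a region $R$, define two unions of blocks:

- $Q$ consists of the blocks that lie in $R$ together with their eight neighbors.
- The ***core*** $C$ consists of the blocks that lie in $Q$ together with their eight neighbors.

Let $C_1,\dots,C_m$ be the edge-connected components of $C$. A ***rim packing*** is a packing $P$ of $R$ with no tile contained in $C$. If it leaves $u_j$ cells of $C_j$ uncovered, its ***value*** is
$$\operatorname{val}(P)=|P|+\sum_{j=1}^m\lfloor u_j/k\rfloor .$$

**Theorem 3.2.** *For a flexible tile set, the maximum size of a packing of $R$ equals the maximum value of a rim packing. Given a rim packing $P$, we can construct a packing with at least $\operatorname{val}(P)$ tiles in $O(n)$ time.*

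Section 3.1 uses lanes to pack squares whose corners are well behaved. Section 3.2 proves Theorem 3.2, and Section 3.3 proves Theorem 3.1.

### 3.1 Lanes

This subsection assumes only that $\mathcal T$ has lanes. We first show that a row of lanes can be leveled in constant depth, however many lanes it contains.

**Lemma 3.3.** *Let $p$ consecutive lanes have starting heights $a_i\le a$ and target heights $b_i\ge a+H$. If $\sum a_i\equiv\sum b_i\pmod k$, then the union of the pieces $[a_i,b_i)$ is tileable.*

*Proof.* Let $j_i=\sum_{t\le i}(b_t-a_t)$. Apply property 2 with $j=j_i$ to lanes $i$ and $i+1$, first for all odd $i<p$ and then for all even $i<p$. No height exceeds $a+2H_0$. Since $j_0=0$ and $j_p\equiv0$, the height of lane $i$ changes by $j_i-j_{i-1}\equiv b_i-a_i\pmod k$. Complete each lane with bricks. ∎

**Lemma 3.4.** *Consider pieces $[a_i,b_i)$ of consecutive lanes and a vertex $o$ at height $y_0$ on a lane boundary. Suppose that*
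$$a_i\le y_0-r-H\quad\text{and}\quad b_i\ge y_0+r+H+k$$
*for all $i$. Suppose also that the $2r\times2r$ square $Z$ centered at $o$ lies in the lanes other than the first. Then the union of the pieces has a near-perfect packing in which $o$ is clean.*

*Proof.* Use Lemma 3.3 to fill every lane but the first to height $y_0-r$. Give the first lane the target in $[y_0-r,y_0-r+k)$ that satisfies the congruence. Next fill $Z$ with bricks, which makes $o$ clean.

All heights are now at most $y_0+r$. Apply Lemma 3.3 again with targets $b_i$, lowering the first target by some $0\le j<k$ to satisfy the congruence. Pack the remaining $j$ rows by property 1. ∎

A ***decorated square*** starts from a square $S$ whose side is a multiple of $2\lambda$ and at least $4r$. Divide $S$ into vertical lanes and also into horizontal lanes. Each end of each lane is one of the following:

- ***plain***, meaning unchanged;
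- equipped with a fringe outside $S$; or
- shifted inward or outward by fewer than $k$ units.

The added sets must be disjoint. The ends in the $r$ rows and $r$ columns nearest each corner must be plain.

**Lemma 3.5.** *A decorated square has a near-perfect packing in which its center is clean.*

*Proof.* Put the lower-left corner of $S$ at the origin. Tile each fringe together with at most $k$ initial rows or columns of its lane. These tilings are disjoint because the corners are plain. Every lane now has a flat end at depth at most $k$.

Apply Lemma 3.3 to the horizontal lanes from the left. Fill them to $x=w$, except that the lowest lane is filled to $x=w+\lambda j$. Because $\lambda$ is coprime to $k$, some $0\le j<k$ satisfies the congruence. Because $w+\lambda k\le r$, this step does not meet any decoration of the top or bottom side. Do the same from the right.

What remains is a union of pieces of vertical lanes. Their lower ends have height at most $k$, including those raised to height $\lambda$ in the last step. Their upper ends are within $k$ of the top of $S$. Since $r\ge H+2k$ and $r\ge w+\lambda$, Lemma 3.4 applies at the center. ∎

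### 3.2 Filling the Core

*Proof of Theorem 3.2.* Given any packing of $R$, delete the tiles contained in $C$ to obtain a rim packing $P$. Each deleted tile lies in a single $C_j$. Hence the original packing has at most $\operatorname{val}(P)$ tiles.

Conversely, let $P$ be a rim packing.

**Cleaning the boundary of $Q$.** Consider each block corner that is incident both to a block in $Q$ and to a block outside $Q$. The four blocks at such a vertex lie in $R$, and none lies in $C$. The $K\times K$ squares centered at distinct block corners are disjoint. By flexibility, we can therefore make all these vertices clean. The resulting packing $P'$ of $R$ has $|P'|\ge|P|$ and the same numbers $u_j$.

**Decorating the blocks.** Suppose a tile of $P'$ meets both $Q$ and its complement. It crosses a block side $e$ on the boundary of $Q$; say $e$ is horizontal. Both endpoints of $e$ are clean, so the tile avoids all eight $r\times r$ squares at these endpoints. Since the tile has only $k\le r$ cells, it lies in the two blocks sharing $e$ and avoids the $r$ columns at each end of $e$.

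By property 3, the parts of these tiles outside $Q$ can be distributed as fringes on the sides they cross. Each block of $Q$ thus becomes a decorated square.

**Balancing areas.** Let $Q'$ be an edge-connected component of $Q$, and let $U$ be its union with these fringes. Choose a rooted spanning tree on the blocks of $Q'$, where adjacent blocks share a side.

Process the nonroot blocks from the leaves upward. Extend a lane near the middle of each such block by $j$ units into its parent, and shorten the parent's lane accordingly. Choose $0\le j<k$ to make the child's area divisible by $k$. Sides shared by two blocks of $Q$ carry no fringes, so all pieces remain decorated squares.

By Lemma 3.5, every nonroot piece is tileable and the root piece has a near-perfect packing. Thus $U$ has a packing with $\lfloor|U|/k\rfloor$ tiles.

The set $U$ contains all tiles of $P'$ that meet $Q'$, say $t$ of them. It also contains the uncovered cells of every $C_j\subseteq Q'$. Hence
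$$\lfloor |U|/k\rfloor\ \ge\ t+\sum_{C_j\subseteq Q'}\lfloor u_j/k\rfloor .$$
The sets $U$ for different components are disjoint. Repacking all of them gives at least $\operatorname{val}(P)$ tiles.

Each cleaning and each decorated square is a problem of constant size, so the construction takes $O(n)$ time. ∎

### 3.3 The Algorithm

*Proof of Theorem 3.1.* By Theorem 3.2, it suffices to find a rim packing of maximum value.

Let $C_j'$ consist of the cells of $C_j$ at $\ell_\infty$-distance greater than $k$ from every cell outside $C$. No tile of a rim packing meets $C_j'$. This set is connected: we stay inside it when moving toward the center of a block, and when moving between the centers of adjacent blocks of $C_j$. Every cell of $C_j$ is within $2k$ grid steps of $C_j'$.

Let $G$ be the adjacency graph of the cells of $R$, with each $C_j'$ contracted to a vertex $c_j$.

**Bounding the treewidth.** Start with the adjacency graph of a box slightly larger than $R$. Whenever two cells outside $R$ meet diagonally and the other two cells at that corner lie in $R$, add the diagonal edge. The graph remains planar. Contract each hole, the exterior, and each $C_j'$.

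Every block outside $C$ is within two blocks of a cell outside $R$. Thus every vertex of the contracted graph is within distance $O(K)$ of the $h+1$ vertices representing the holes and the exterior. This graph contains $G$, so $G$ has treewidth $O(\sqrt{h+1})$ by Theorem 2.1. Compute a decomposition using Theorem 2.2.

**Enlarging the bags.** For each cell $v$ in a bag, add all vertices reachable from $v$ by a path of length at most $3k$ with no $c_j$ in its interior. This multiplies the width by a constant. The result is still a tree decomposition: for any vertex $u$, the cells that cause $u$ to be added form, together with $u$, a connected subgraph of $G$.

Now consider any possible tile of a rim packing. Some bag contains all its cells, together with $c_j$ for each $C_j$ that it meets. Assign the tile to one such bag.

**Dynamic programming.** Maximizing the value is equivalent to minimizing
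$$n-k\operatorname{val}(P)=\#\{\text{uncovered cells of }R\setminus C\}+\sum_j(u_j\bmod k).$$
For each cell in the current bag, store whether a tile chosen so far covers it. For each $c_j$ in the bag, store the number of cells of $C_j$ covered so far, modulo $k$.

Decide on each tile at its assigned bag. When joining two subproblems, require their covered cells to be disjoint and add their residues. Charge each term of the objective when its vertex is forgotten. There are $2^{O(\sqrt{h+1})}$ states per bag and $O(n)$ possible tiles, which gives the stated running time. ∎

## 4 L Trominoes

**Theorem 4.1.** *The set $\mathcal L$ is flexible.*

We repeatedly use the fact that any three cells of a $2\times2$ square form a tile.

### 4.1 Lanes

**Lemma 4.2.** *The set $\mathcal L$ has lanes of width $2$.*

*Proof.* A $2\times3$ brick is tileable. One row of a lane has two cells, and two rows hold one tile. This proves property 1.

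For property 2, use the classical tiling of the doubled tromino in Figure 1. It adds four rows to one lane and two to the other, with the two pieces aligned at the bottom or at the top.

```
a a
a b
c b b d
c c d d
```
*Figure 1: The doubled L tromino.*

If the two heights are congruent modulo 3, make them equal using bricks. Adding $(4,2)$ or $(2,4)$ rows then produces either other pair of residues with the same sum. If the heights are not congruent, use bricks to make one exactly two larger than the other. A doubled tromino then makes them equal. So at most two such moves reach any pair of residues with the same sum. After first raising both lanes to within three rows of $a$, these moves use bounded height.

For property 3, a tile crossing a horizontal line extends only one row below it. Give each lane the cells directly below its two columns. One such cell forms a tile with the first row of the lane. Two such cells form a brick with the first two rows. ∎

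### 4.2 Peeling

Lanes from two perpendicular sides compete for the cells near a corner. We resolve this conflict by removing one row at a time.

A ***ragged rectangle*** consists of a rectangle $S$ and some cells, called ***hairs***, from the one-cell-thick ring around $S$. We require that a hair at a corner of the ring share an edge with another hair.

Each side has a binary ***word*** recording its hairs, with 1 for a hair and with the corner cells omitted. A ***repeat*** is a pair of equal adjacent letters. The ***inner*** letters of a word are all but its first and last.

**Lemma 4.3.** *Suppose $S$ has height at least two and the inner letters of the bottom word contain a repeat. Then we can place tiles so that the remaining cells form a ragged rectangle on $S$ minus its bottom row. Moreover:*

1. *The top word is unchanged, and the left and right words lose their lowest letters.*
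2. *A new lower corner has a hair only if the letter lost on that side was 1.*
3. *Every six consecutive inner letters of the new bottom word contain a repeat.*

*Proof.* Let $(0,0)$ be the lower-left cell of $S$, and write
$$c=(-1,-1),\qquad b=(0,-1),\qquad \ell=(-1,0).$$

If at least two of these cells are hairs, cover those hairs by one tile inside $\{c,b,\ell,(0,0)\}$, and set column 0 aside. If $\ell$ is the only hair, also set column 0 aside. In that case $\ell$ becomes a corner hair, attached to the new hair $(0,0)$. Otherwise $c$ and $\ell$ are both absent, since $c$ cannot be the only hair, and we do nothing. Treat the lower-right corner symmetrically.

The columns not set aside form an interval that includes all inner letters. We split its word into consecutive groups.

- If its length is even, split it into pairs.
- If its length is odd and some odd position, counting from 1, contains 0, make that letter a group. Split the rest into pairs.
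- Otherwise all odd positions contain 1. The repeat then gives 111 starting at an odd position. Make this a group and split the rest into pairs.

Cover the hairs of each group using cells directly above that group, as follows. Uncovered cells of the bottom row of $S$ become the new hairs.

| Group | Action | New letters |
|---|---|---|
| 0 or 00 | place nothing | 1 or 11 |
| 01 or 10 | use the hair and both cells above | 00 |
| 11 | use both hairs and either cell above | 01 or 10 |
| 111 | tile the $3\times2$ rectangle | 000 |

Work from left to right. For a group 11, choose its first new letter to equal the preceding new letter, if there is one.

Each group of length at least two now contains a repeat or forms one with the preceding letter. At most one group has odd length. Hence, among any six consecutive inner letters, the last five contain a whole group of length at least two. This proves the third claim. The first two follow from the construction. ∎

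We call this operation ***peeling*** the bottom, and define it symmetrically for the other sides. By the third claim, a side of length at least eight that has just been peeled can be peeled again.

### 4.3 Cleaning a Vertex

*Proof of Theorem 4.1.* Take any packing and let $o$ be the origin. Set
$$F=r+2,\qquad G=r+H+5,\qquad E=G+3,\qquad D=E+10.$$

For a rectangle $S$, the union $U$ of $S$ with all tiles meeting it is a ragged rectangle. Indeed, such a tile extends at most one cell outside $S$, and it can reach a corner of the ring only through another hair.

**Choosing the rectangle.** We put each side of $S$ at distance $D$ or $D-1$ from $o$, so that its word has a repeat near the middle.

For the bottom, first try $y=-D$ and inspect four middle letters. If they contain no repeat, they contain 010. The tile containing this isolated hair has two adjacent cells in row $-D$ and none higher. Moving the side up one row therefore gives 00 at these two positions. The choices for the four sides are independent.

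Remove all tiles meeting $S$. We will give $U$ a near-perfect packing in which $o$ is clean. This cannot decrease the number of tiles.

**Flattening the middle of the bottom.** Peel the bottom once. Then cut along $x=-E$ and $x=E$.

The left and right parts are ragged rectangles of width at least nine, with no hairs along the cuts. By the third claim of Lemma 4.3, both can be peeled. Peel each until its bottom side is at height $-F$. By the second claim, no corner hair appears at either cut.

Divide the middle part into vertical lanes. Its bottom hairs are fringes, and tiling them brings each lane to height at most $-D+4$. Since $D\ge F+H+6$, Lemma 3.3 fills all these lanes to height $-F$, except that the leftmost stops $j\in\{0,1,2\}$ rows short. If $j=2$, place one more tile in the remaining $2\times2$ square, leaving one of its upper cells.

Reassemble the three parts. They form a ragged rectangle with bottom side at height $-F$. Its bottom has no hairs in columns $-E+2\le x<E$.

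**Flattening the middle of the top.** Apply the same procedure to the top, bringing it to height $F$. The repeats near the middles of the left and right words survive both procedures.

**Removing the corners.** Peel the left side until it reaches $x=-G$, and the right side until it reaches $x=G$. The top and bottom had no hairs in columns $-G-1\le x\le G$. Thus we are left with $[-G,G)\times[-F,F)$, with no hairs on its top, bottom, or corners.

Divide this rectangle into horizontal lanes. Because $F$ is even, $o$ lies on a lane boundary. Tile the left and right hairs as fringes, using at most two columns on each side. The choices of $F$ and $G$ now satisfy Lemma 3.4, with rows and columns exchanged. That lemma completes the required packing.

All changes lie within distance $D+1$ of $o$. ∎

## 5 All $k$-ominoes

**Theorem 5.1.** *For every $k\ge3$, the set $\mathcal P_k$ is flexible.*

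Here every connected set of $k$ cells is a tile. Tiles can protrude farther than in Section 4, so corners need a different argument.

### 5.1 Lanes

**Lemma 5.2.** *For $k\ge3$, the set $\mathcal P_k$ has lanes of width $1$.*

*Proof.* Property 1 is immediate.

For property 2, first raise both lanes to within $k$ rows of $a$. Let $\delta\in\{0,\dots,k-1\}$ be the residue of $a_2-a_1$. For $1\le t<k$, consider taking the next $k-t$ cells of the first lane and the next $t$ cells of the second.

If $t<k-\delta$, use bricks to arrange $a_2-a_1=\delta$. If $t>k-\delta$, arrange $a_1-a_2=k-\delta$. In either case, the two segments share a row and form a tile. So one move changes the residues by $(-t,t)$ whenever $t\not\equiv-\delta$.

For the exceptional nonzero value $t\equiv-\delta$, choose $t_1\not\equiv0,t$, which is possible because $k\ge3$. Make the move $t_1$, which changes $\delta$ to $\delta+2t_1$. The move $t-t_1$ is then allowed, because
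$$(t-t_1)+(\delta+2t_1)\equiv t_1\not\equiv0\pmod k.$$
Thus at most two moves, of bounded height, achieve any change.

For property 3, consider a connected component of the part of a tile below the line. It is adjacent to a cell of the same tile directly above the line. Assign it to that cell's column. Each column receives fewer than $k$ cells, all from one tile. If it receives any, they form a connected set with its first cell, and extending upward completes a tile. ∎

### 5.2 Cleaning a Vertex

We surround a square by a diamond and route the protruding parts of tiles inward along paths. Near a corner, there is not enough room for all these paths. We make room by merging paths at places where an old tile ends.

*Proof of Theorem 5.1.* Take any packing and any vertex $o$. Set
$$d_0=H+2k,\qquad T=d_0+k+r.$$
Let $S$ be a square centered at $o$, whose side is a sufficiently large even constant compared with $k^2T$.

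We describe the construction at the lower-left corner of $S$, using coordinates in which its corner cell is $(0,0)$. The other corners use the reflected constructions. The ***level*** of a cell $(x,y)$ is $x+y$.

**Choosing the diamond.** Call a cell ***vacant*** if it is uncovered, or if its tile has no cell on a higher level.

On level $-(d_0+k-1)$, take $kT$ cells whose columns start at $T+k$ and are spaced $3k$ apart. For each of them, select the cell itself if it is uncovered, and otherwise a highest-level cell of its tile. The selected cells are vacant and lie on at most $k$ levels.

By the pigeonhole principle, there is a $d$ with $d_0\le d<d_0+k$ such that level $-d$ contains $T$ selected cells. Call them $v_1,\dots,v_T$, and let their columns be
$$T<x_1<\dots<x_T.$$
Consecutive columns in this list differ by more than $k$.

Let $W$ be the diamond defined by $x+y\ge-d$ and the corresponding inequalities at the other three corners. It contains $S$. Let $U$ be the union of $W$ with all tiles meeting it, except that we omit the chosen vacant cells at all four corners and their tiles. The omitted tiles meet $W$ only on its bounding diagonals, and they stay in the packing.

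Remove all other tiles meeting $W$. As before, it suffices to give $U$ a near-perfect packing in which $o$ is clean.

**Loads.** For each removed tile, consider the connected components of its part outside $W$. Assign each component to an adjacent cell of the same tile in $W$. That cell lies on a bounding diagonal.

The ***load*** of a cell on a bounding diagonal consists of the cell and the components assigned to it. It is connected and has at most $k$ cells. Omitted cells have empty loads.

**Routing.** Start a path at each cell on the bounding diagonals. Paths starting in a row that meets $S$ move horizontally toward $S$. Paths below $S$ move upward, except for the following modification near each lower corner. Paths above $S$ are treated symmetrically.

Consider the paths in negative rows that start on level $-d$. Advance them one level at a time. In step $t$, for $1\le t\le T$:

- paths in columns less than $x_t-1$ move right;
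- the paths in columns $x_t-1$ and $x_t$ merge, the former moving right and the latter moving up;
- all other paths move up.

After step $T$, all these paths move up until they reach $S$. See Figure 2.

```
  S S S S S S S
> > ^ ^ ^ ^ ^ ^
  > > ^ ^ ^ ^ ^
    1 1 ^ ^ ^ ^
      o > ^ ^ ^
        ^ 2 2 ^
          2 2 ^
          o ^
            ^
```
*Figure 2: Schematic routing with two merges, not to scale. The symbol o marks a chosen vacant cell, and digits mark ladders. Paths start on the lower-left diagonal.*

Each step covers the cells of the next level in negative rows exactly once, counting a merge as one path. No path leaves the negative rows during these steps: any path moving up is in a column at least $T$ and on a level at most $T-d$.

After step $T$, all the paths are in columns greater than $T-d\ge r$. They therefore enter the bottom of $S$ outside its first $r$ columns. Beyond column $x_T$, the routing is purely vertical, so it agrees with the routing from the lower-right corner.

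The two paths merging in step $t$ have moved only upward before that step. After omitting $v_t$, their cells up to and including the merge form a $2\times t$ rectangle, which we call a ***ladder***. Its lower-left cell is on the bounding diagonal, and the merged path continues from its upper-right cell. Since $v_t$ has empty load, the ladder has at most one nonempty load.

Order the ladder row by row from the bottom, going left to right in each row. Treat this sequence as the beginning of the merged path, skipping its first cell if that cell was omitted from $U$.

**Cutting the paths into tiles.** For each path, list its load followed by its remaining cells outside $S$. Cut the list into consecutive groups of $k$ cells. The first group contains the whole load.

Every full group is connected. Indeed, after the load, consecutive cells can fail to be adjacent only when passing from one ladder row to the next. Either the preceding cell or the following cell of the ladder connects such a pair. A group of $k\ge3$ cells contains one of these two cells.

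By the same argument, the final incomplete group is connected together with the first cell that the path would enter in $S$. It is therefore a fringe of the corresponding lane of $S$.

**Making the corners plain.** We use this cutting rule for all paths except the horizontal paths in the $r+1$ rows nearest each corner. At the lower-left corner, these are rows $0,\dots,r$.

In those rows, first complete each nonempty load to a tile. The resulting horizontal lanes start at $x\le-d+k$. Since $d\ge H+2k$, Lemma 3.3 fills rows $0,\dots,r-1$ exactly to the left side of $S$, while row $r$ stops fewer than $k$ cells short. The cells left in row $r$ form a fringe.

We have now tiled all of $U$ except for $S$ and a collection of disjoint fringes. The $r$ rows and columns nearest every corner of $S$ are plain. Thus the remainder is a decorated square, and Lemma 3.5 completes the required packing. All changes lie within a constant distance of $o$. ∎

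Theorem 1.1 follows from Theorems 3.1, 4.1, and 5.1.

## 6 Dependence on the Number of Holes

We finish by measuring the size of the Graph Orientation reduction in [MIT26]. It uses two vertex types. A 1-in-3 vertex has exactly one incoming edge among three. A 3-equalizer has its three edges all incoming or all outgoing. These types simulate a crossover with a constant-size planar gadget [MIT26, Section 3.2]. They also have constant-size tromino gadgets, joined by wires that can turn and shift. The tromino gadgets work for both $\mathcal L$ and $\mathcal P_3$ [MIT26, Section 5.1].

*Proof of Theorem 1.2.* By the sparsification lemma [IPZ01] and the standard local reductions, the Exponential Time Hypothesis excludes a $2^{o(m)}$-time algorithm for Positive 1-in-3SAT with $m$ clauses.

As in [MIT26], make three copies of each clause and represent them by 1-in-3 vertices. A variable that originally occurred $t$ times now needs an equalizer with $3t$ edges. This can be built from $O(t)$ 3-equalizers. Start with one, and repeatedly replace a free edge by a 3-equalizer attached to two further 3-equalizers. Each replacement increases the number of free edges by three.

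The resulting cubic graph has $O(m)$ vertices. Draw it on an $O(m)\times O(m)$ grid, replace each crossing by the crossover gadget, and substitute the tromino gadgets at a constant scale. We obtain a tiling instance inside a box of area $O(m^2)$. Its components can be tested separately, and each has $O(m^2)$ cells and $O(m^2)$ holes.

An algorithm running in $2^{o(\sqrt h)}n^{O(1)}$ time would therefore solve the formula in $2^{o(m)}$ time. ∎
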